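\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\sd}{\bigtriangleup}

\title{A Polynomial Algorithm for Minimizing Set Functions\\ with Sparse Violations of Submodularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper asks how often the submodular inequality may fail before minimization becomes intractable.
The violation degree of a set function is the largest number of sets with which a single set violates the inequality.
We show that an integer-valued function of violation degree at most $d$ on $n$ elements can be minimized in time polynomial in $n$, $d$, and the bit length of its values, and that $\Omega(d)$ evaluations are necessary.
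The algorithm is not told which pairs violate the inequality.
This contains the tractability of 2/3-submodular and $k$-distant submodular functions, and gives a complexity dichotomy for every relaxation defined by a subgraph-closed condition on the violating pairs.
In particular, the tractable cases of $p/q$-submodular function minimization, for which the known bound was $n^{O(q)}$, can be solved in time polynomial in both $n$ and $q$.
\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ elements.
A function $f:2^S\to\mathbb{R}$ is \textit{submodular} if
\begin{align}
\label{eq:sub}
f(X)+f(Y)\ge f(X\cup Y)+f(X\cap Y)
\end{align}
for all $X,Y\subseteq S$.
Such a function can be minimized in polynomial time from an evaluation oracle, either by the ellipsoid method \cite{gls1981} or combinatorially \cite{iff2001,schrijver2000}.
Several papers study how much of (\ref{eq:sub}) is needed for this.
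If every three distinct sets contain one pair satisfying (\ref{eq:sub}), minimization can take exponentially many evaluations \cite{berczi2008}.
If they contain two such pairs, it takes polynomial time \cite{my2024}.
Mizutani \cite{mizutani2024} extended the latter result to functions that satisfy (\ref{eq:sub}) whenever $X$ and $Y$ differ in at least $k$ elements, for a fixed $k$.

In this paper, we bound the number of failures per set and make no assumption on where they occur.
A pair $\{X,Y\}$ is \textit{violating} if (\ref{eq:sub}) fails, and then $Y$ is a \textit{partner} of $X$.
The \textit{violation graph} of $f$ has vertex set $2^S$ and the violating pairs as edges.
We call its maximum degree the \textit{violation degree} of $f$.
Submodular functions are those of violation degree zero.
The following are further examples.

\begin{ex}[$k$-Distant submodular function]
A function is \textit{$k$-distant submodular} \cite{mizutani2024} if no pair with $|X\sd Y|\ge k$ is violating, where $\sd$ denotes the symmetric difference.
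Its violation degree is at most $(n+1)^{k-1}$.
\end{ex}

\begin{ex}[$p/q$-Submodular function]
A function is \textit{$p/q$-submodular} if, among any $q$ distinct sets, at least $p$ pairs satisfy (\ref{eq:sub}).
If $p>\binom{q-1}{2}$, then its violation degree is at most $q-2$; see Section~\ref{sec:dichotomy}.
\end{ex}

\begin{ex}[Perturbed cut function]
\label{ex:cut}
Let $H$ be a graph on $S$ of maximum degree $\kappa$, and let $M>0$.
Give the complete graph on $S$ nonnegative edge weights that are at least $2M$ outside $H$.
Let $f$ be the sum of the resulting cut function, any submodular function, and any function with values in $[-M,M]$.
If $\{X,Y\}$ is violating, then $H$ joins every element of $X\setminus Y$ to every element of $Y\setminus X$.
Hence the violation degree is at most $n4^{\kappa}$.
This is polynomial for $\kappa=O(\log n)$, although a violating pair may differ in $2\kappa$ elements.
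\end{ex}

Our main result is that polynomial violation degree suffices for polynomial time minimization.

\begin{thm}
\label{thm:main}
Let $d$ and $B$ be positive integers, and let $f:2^S\to\mathbb{Z}$ have violation degree at most $d$ and absolute values at most $B$.
Given $d$, $B$, and an evaluation oracle of $f$, a minimizer of $f$ can be found deterministically in time polynomial in $n$, $d$, and $\log B$.
\end{thm}

The violation graph is not part of the input.
The dependence on $d$ is best possible up to a polynomial, even when this graph is a star.

\begin{thm}
\label{thm:lower}
For $1\le d\le 2^n$, there is a family of functions $f:2^S\to\mathbb{Z}$ with absolute values at most $n^2$ that has the following properties.
The violation graph of each member consists of a star with fewer than $d$ edges and isolated vertices.
Any randomized algorithm that finds a minimizer of each member with probability at least $2/3$ makes more than $d/3-1$ evaluations in the worst case.
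\end{thm}

Theorem \ref{thm:main} implies the main theorem of \cite{mizutani2024}, which minimizes $k$-distant submodular functions in time polynomial in $n^k$ and $\log B$.
Together, the two theorems classify all relaxations defined by a subgraph-closed class of violation graphs: minimization is polynomial if and only if the degrees in the class are polynomially bounded (Theorem \ref{thm:dichotomy}).
We note that the polynomial in Theorem \ref{thm:main} has a large degree, which we have not optimized, and that the algorithm is not strongly polynomial.

We now outline the proof.
As in \cite{gls1981,mizutani2024,my2024}, we assume $f(\emptyset)=0$ and reduce minimization to the linear program
\begin{align*}
(\mathrm{P})\qquad\mathrm{maximize}\ \ w^\top x\qquad\mathrm{subject\ to}\ \ x\in P(f),
\end{align*}
where $P(f)=\{x\in\mathbb{R}^S\mid x(T)\le f(T)\ \text{for all}\ T\subseteq S\}$ and $x(T)=\sum_{s\in T}x(s)$.
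A counting argument shows that the two sets of a violating pair differ in $O(\log d)$ elements.
By the uncrossing argument of \cite{mizutani2024}, only the sets within distance $O(\log d)$ of a chain matter in (P).
Listing these sets takes $n^{O(\log d)}$ time.
The distance bound alone cannot give Theorem \ref{thm:main} unless $\mathrm{FPT}=\mathrm{W}[1]$, because $k$-distant submodular function minimization is $\mathrm{W}[1]$-hard when parameterized by $k$ \cite{mizutani2024}.

The new ingredient is a way to search these sets without listing them.
Suppose that a set $V$ of negative value lies within distance $r$ of a known set $A$.
We move from $A$ towards $V$ by guessing elements of $V\sd A$.
The guesses are guided by marginal values taken beyond an auxiliary set $Z$, which we call an \textit{anchor}.
In any large enough list of anchors, one makes all the submodular inequalities that we need valid.
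If the current set has value at least that of the anchors, then the correct elements carry a quarter of the total weight of the marginals, and each guess has a constant cost.
We use the best sets found so far as anchors.
Thus a set of smaller value is itself recorded in the list, and we can afford to extend it in all $n$ ways.
The search finds a negative set in time polynomial in $n$, $d$, and $2^r$, and it serves as a separation routine for (P).

\paragraph{Related work.}
B\'ar\'asz et al.\ \cite{barasz2024} asked which classes of 1/3-submodular functions, besides the 2/3-submodular ones, can be minimized efficiently.
Their motivating case, weighted matroid intersection under the minimum rank oracle, was solved by Oki \cite{oki2026}.
Minimum rank functions can have exponential violation degree, so that result is not a special case of ours.
Intersecting and crossing submodular functions are classical tractable relaxations \cite[Chapter 49]{schrijver2003}, and we include them in Section \ref{sec:exception}.
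The use of convex combinations of greedy vectors as certificates goes back to Edmonds \cite{edmonds1970}, and Lee, Sidford, and Wong \cite{lsw2015} extract such certificates from a cutting plane method.
Graur, Jiang, and Sidford \cite{graur2023} use dual certificates to locate small minimizers of submodular functions.
Our guessing step is in the same spirit, but it has to work when greedy vectors do not give valid lower bounds.

\paragraph{Organization.}
Section \ref{sec:pre} bounds the distance between partners and collects what we need from the ellipsoid method.
Section \ref{sec:algo} proves Theorem \ref{thm:main}.
Section \ref{sec:application} derives the dichotomy and extends the algorithm to functions with a given list of exceptional sets.
Section \ref{sec:lower} proves Theorem \ref{thm:lower}.

\section{Preliminaries}
\label{sec:pre}
We write $X+s$ for $X\cup\{s\}$, $X-s$ for $X\setminus\{s\}$, and $\chi_X$ for the incidence vector of $X$.
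The \textit{distance} between $X$ and $Y$ is $|X\sd Y|$.
An \textit{interval} is a family $\{X\mid A\subseteq X\subseteq A'\}$; we regard a function on it as a set function on $A'\setminus A$.
An oracle call counts as one step.
Define
\begin{align*}
\delta_f(X,Y)=f(X)+f(Y)-f(X\cup Y)-f(X\cap Y).
\end{align*}
A pair is violating exactly when $\delta_f(X,Y)<0$, and comparable sets never form such a pair.
The violation degree does not increase if we multiply $f$ by a positive number, add a submodular function to $f$, or restrict $f$ to an interval.

Throughout Sections \ref{sec:pre} and \ref{sec:algo}, $f$ has violation degree at most $d\ge1$, and
\begin{align*}
\ell=\lfloor\log_2(2d)\rfloor.
\end{align*}
The next lemma sharpens \cite[Lemma 4.1]{mizutani2024}, where the same identity is applied to single elements and gives a linear bound.

\begin{lem}
\label{lem:distance}
Every violating pair $\{X,Y\}$ satisfies $|X\setminus Y|\le \ell$ and $|Y\setminus X|\le\ell$.
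\end{lem}
\begin{proof}
For each $T\subseteq X\setminus Y$, we have
\begin{align*}
\delta_f(X,Y)=\delta_f((X\cap Y)\cup T,\,Y)+\delta_f(X,\,Y\cup T).
\end{align*}
The left-hand side is negative.
Hence $(X\cap Y)\cup T$ is a partner of $Y$, or $Y\cup T$ is a partner of $X$.
Each alternative holds for at most $d$ sets $T$, so $2^{|X\setminus Y|}\le 2d$.
The other bound is symmetric.
\end{proof}

A polyhedron in $\mathbb{R}^m$ has \textit{facet complexity} at most $\varphi$ if it is defined by rational inequalities, each of encoding length at most $\varphi$.

\begin{thm}[{\cite[Theorems 6.4.1 and 6.4.9]{gls1988}}]
\label{thm:gls}
For polyhedra $P\subseteq\mathbb{R}^m$ of facet complexity at most a given $\varphi$, the following tasks can be done in oracle-polynomial time.
\begin{itemize}
\item[\textup{(a)}] Given a separation oracle for $P$, find a point of $P$ or assert that $P$ is empty.
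\item[\textup{(b)}] Given a linear optimization oracle for $P$, solve the separation problem for $P$.
\end{itemize}
\end{thm}

Our separation routines may accept infeasible points.
We use them through the following standard consequence of (a).

\begin{lem}
\label{lem:accept}
Consider a finite system of rational inequalities in $\mathbb{R}^m$, each of encoding length at most $\varphi$.
Suppose that a deterministic procedure, given a rational point, either accepts it or returns an inequality of the system that the point violates.
In time polynomial in $m$ and $\varphi$, counting each call as one step, we can find an accepted point or an infeasible subsystem consisting of returned inequalities.
\end{lem}
\begin{proof}
Run the algorithm of Theorem \ref{thm:gls}(a) with the procedure as its oracle, and stop at the first accepted point.
If there is no such point, then all answers are valid separation answers both for the whole system and for the subsystem of returned inequalities.
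The output of the algorithm is therefore correct for both.
If the output is a feasible point, the procedure must accept it.
Otherwise the subsystem is infeasible.
\end{proof}

Let $h:2^E\to\mathbb{Z}$ be any function, and let $\pi=(e_1,\ldots,e_m)$ be an ordering of $E$.
The \textit{greedy vector} $y^\pi\in\mathbb{Z}^E$ of $h$ is given by
\begin{align*}
y^\pi(e_i)=h(\{e_1,\ldots,e_i\})-h(\{e_1,\ldots,e_{i-1}\}).
\end{align*}
For a vector $x$, its \textit{negative part} is the vector with entries $\max\{-x(e),0\}$.
The next lemma is the usual cutting plane argument for the Lov\'asz extension \cite{lsw2015,lovasz1983}.
We give the proof to show that it needs no submodularity.

\begin{lem}
\label{lem:greedy}
Let $h:2^E\to\mathbb{Z}$ be any function with absolute values at most $B$.
In time polynomial in $|E|$ and $\log B$, we can find either a set $T$ with $h(T)<0$, or a convex combination of greedy vectors of $h$ whose negative part $\lambda$ satisfies $\lambda(E)<h(\emptyset)+1$.
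\end{lem}
\begin{proof}
The case $E=\emptyset$ is immediate.
Otherwise, apply Lemma \ref{lem:accept} to the system
\begin{align*}
u\in[0,1]^E,\qquad h(\emptyset)+(y^\pi)^\top u\le-1\quad\text{for all orderings }\pi.
\end{align*}
If $u\notin[0,1]^E$, the procedure returns a violated bound.
If $u\in[0,1]^E$, it chooses $\pi$ so that $u$ is nonincreasing, and evaluates $h$ on all prefixes of $\pi$.
It accepts if one of these values is negative, and then we have found $T$.
Otherwise $h(\emptyset)+(y^\pi)^\top u\ge0$, since this number is a convex combination of the values on the prefixes.
In that case the procedure returns the inequality for $\pi$.

If no point is accepted, we obtain polynomially many orderings $\pi_1,\ldots,\pi_t$ with
\begin{align*}
\min_{u\in[0,1]^E}\ \max_{1\le j\le t}\ \bigl(h(\emptyset)+(y^{\pi_j})^\top u\bigr)>-1.
\end{align*}
Solving the dual of this explicit linear program gives a convex combination $x$ of the $y^{\pi_j}$ with $h(\emptyset)+\min_{u\in[0,1]^E}x^\top u>-1$.
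The last minimum equals $-\lambda(E)$.
\end{proof}

\section{A polynomial algorithm}
\label{sec:algo}
We first restrict (P) to the sets near a chain.
We then give the search algorithm for the neighborhood of one set, and finally combine the two.

\subsection{Restriction to sets near a chain}
Assume $f(\emptyset)=0$ and $w\in\mathbb{R}^S_+$.
The dual of (P) is
\begin{align*}
(\mathrm{D})\qquad\mathrm{minimize}\ \ \sum_{T\subseteq S}y_Tf(T)\qquad\mathrm{subject\ to}\ \ \sum_{T\subseteq S}y_T\chi_T=w,\quad y\ge0.
\end{align*}
Both programs are feasible, and so both have optimal solutions.
Denote their common value by $v(w)$.
Number the elements so that $w(s_1)\ge\cdots\ge w(s_n)$, put $U_i=\{s_1,\ldots,s_i\}$ for $0\le i\le n$, and let
\begin{align*}
\mathcal{C}=\{T\subseteq S\mid |T\sd U_i|\le4\ell\ \text{for some}\ 0\le i\le n\}.
\end{align*}
The two lemmas below are variants of \cite[Lemmas 3.1 and 3.3]{mizutani2024}.
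We include short proofs in the form that we need.

\begin{lem}
\label{lem:support}
Some optimal solution of $(\mathrm{D})$ has its support in $\mathcal{C}$.
\end{lem}
\begin{proof}
Among the optimal solutions, choose $y$ minimizing $\sum_Ty_T|T||S\setminus T|$.
Suppose that two incomparable sets $X,Y$ in its support satisfy (\ref{eq:sub}).
Moving a small equal weight from $X$ and $Y$ to $X\cup Y$ and $X\cap Y$ preserves optimality and strictly decreases this sum, which is impossible.
Thus any two sets in the support are comparable or form a violating pair.

Take $V$ in the support, and let $c=|V|$.
The sets $I=V\setminus U_c$ and $J=U_c\setminus V$ have the same size $m$, and $w(J)\ge w(I)$.
Suppose that $m\ge2\ell$.
We show $|T\cap J|\le|T\cap I|$ for every $T$ in the support.
If $T\subseteq V$, then $T\cap J=\emptyset$.
If $T\supseteq V$, then $|T\cap I|=m$.
Otherwise, Lemma \ref{lem:distance} gives $|T\cap J|\le\ell\le m-\ell\le|T\cap I|$.
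It follows that
\begin{align*}
w(J)-w(I)=\sum_Ty_T(|T\cap J|-|T\cap I|)\le-m\,y_V<0,
\end{align*}
a contradiction.
Hence $|V\sd U_c|=2m<4\ell$.
\end{proof}

Let $(\mathrm{P}')$ be obtained from (P) by keeping only the constraints $x(T)\le f(T)$ with $T\in\mathcal{C}$.
By Lemma \ref{lem:support} and duality, its optimal value is $v(w)$.

\begin{lem}
\label{lem:restricted}
If $w(s_1)>\cdots>w(s_n)>0$, then every optimal solution of $(\mathrm{P}')$ belongs to $P(f)$.
\end{lem}
\begin{proof}
Let $x$ be optimal, and take any $T\subseteq S$.
For small $\epsilon>0$, the vector $w'=w+\epsilon\chi_T$ induces the same ordering as $w$, and hence the same family $\mathcal{C}$.
Therefore
\begin{align*}
v(w)+\epsilon\,x(T)=w'^\top x\le v(w')\le v(w)+\epsilon f(T).
\end{align*}
The second inequality holds because every $z\in P(f)$ satisfies $w^\top z\le v(w)$ and $z(T)\le f(T)$.
\end{proof}

\subsection{Searching the neighborhood of a set}
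The following theorem is the main step of the paper.
It does not assume $f(\emptyset)=0$, and the set that it returns may be far from $A$.

\begin{thm}
\label{thm:search}
Let $f:2^S\to\mathbb{Z}$ have violation degree at most $d$ and absolute values at most $B$.
Given $A\subseteq S$ and a positive integer $r$, we can do one of the following in time polynomial in $n$, $d$, $2^r$, and $\log B$:
find a set $T\subseteq S$ with $f(T)<0$, or correctly report that $f(V)\ge0$ for every $V$ with $|V\sd A|\le r$.
\end{thm}

For $X\subseteq S$, call $X^+=X\setminus A$ and $X^-=A\setminus X$ the \textit{upper part} and the \textit{lower part} of $X$.
These two parts determine $X$.
Put
\begin{align*}
\mathcal{N}=\{X\subseteq S\mid |X\sd A|\le r\},\qquad K=2\cdot4^rd^2+1.
\end{align*}
Whenever an evaluation of $f$ is negative, including one made inside Lemma \ref{lem:greedy}, the algorithm stops and returns the evaluated set.
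The description below assumes that this has not happened.

\paragraph{Search trees.}
For a root $X_0\in\mathcal{N}$ and anchors $Z_1,Z_2\subseteq S$, we build a tree $\mathcal{T}(X_0,Z_1,Z_2)$ whose nodes are labeled by sets.
At a node $X$, evaluate $f(X)$, $f(X\cap Z_1)$, and $f(X\cup Z_2)$.
Define two ground sets and two functions by
\begin{align*}
E_1&=S\setminus(A\cup X\cup Z_1),& h_1(T)&=f(X\cup Z_1\cup T)&&(T\subseteq E_1),\\
E_2&=A\cap X\cap Z_2,& h_2(T)&=f((X\cap Z_2)\setminus T)&&(T\subseteq E_2).
\end{align*}
For $j=1,2$, apply Lemma \ref{lem:greedy} to $h_j$.
Let $x_j$ be the resulting convex combination, let $\lambda_j$ be its negative part, and sort $E_j$ in nonincreasing order of $\lambda_j$.
The children of $X$ are all sets $X\sd J$ such that, for some $j\in\{1,2\}$ and some $1\le i\le r-|X\sd A|$, the set $J$ consists of $i$ of the first $\min\{4i,|E_j|\}$ elements of $E_j$.

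The upper and lower parts of such a child contain those of $X$, and its distance from $A$ is $|X\sd A|+i$.
In particular, all nodes lie in $\mathcal{N}$.
For each $i$, there are at most $2\cdot16^i$ children.
By induction on $b=r-|X\sd A|$, the subtree at $X$ has at most $64^b$ nodes, because
\begin{align*}
1+2\sum_{i=1}^b16^i\,64^{b-i}\le1+\frac23\,64^b\le64^b\qquad(b\ge1).
\end{align*}

\paragraph{The algorithm.}
Evaluate $f(A)$ and set $\mathcal{F}=\{A\}$.
Then perform $2^r$ rounds of the following three steps.
\begin{enumerate}
\item Group the members of $\mathcal{F}$ by their upper parts, and choose a member of minimum value from each group.
Let $\mathcal{Z}_1$ consist of $K$ of the chosen sets with the smallest values, or of all of them if there are fewer than $K$.
Define $\mathcal{Z}_2$ in the same way from the lower parts.
Put
\begin{align*}
\mathcal{R}_1=\{\emptyset\}\cup\{Z^+\mid Z\in\mathcal{Z}_1\},\qquad\mathcal{R}_2=\{\emptyset\}\cup\{Z^-\mid Z\in\mathcal{Z}_2\}.
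\end{align*}
\item For all $Z_1\in\mathcal{Z}_1$ and $Z_2\in\mathcal{Z}_2$, build $\mathcal{T}(X_0,Z_1,Z_2)$ for every $X_0\in\mathcal{N}$ of the form
\begin{align}
\label{eq:root}
X_0^+=R_1\cup I_1\cup J_1,\qquad X_0^-=R_2\cup I_2\cup J_2,
\end{align}
where $R_j\in\mathcal{R}_j$ and $|I_j|\le1$ for $j=1,2$, and $J_1\subseteq Z_1^+$, $J_2\subseteq Z_2^-$.
\item Add all nodes of these trees to $\mathcal{F}$.
\end{enumerate}
After the last round, report that $f$ is nonnegative on $\mathcal{N}$.

\begin{proof}[Proof of Theorem \ref{thm:search}]
Since $\mathcal{F}\subseteq\mathcal{N}$, a round builds at most $K^2((K+1)(n+1)2^r)^2$ trees.
Each has at most $64^r$ nodes, and each node uses Lemma \ref{lem:greedy} twice.
This gives the running time.

For correctness, suppose that no evaluation is negative, although some $V\in\mathcal{N}$ has $f(V)\le-1$.
Consider the interval
\begin{align*}
\mathcal{I}=\{X\subseteq S\mid X^+\subseteq V^+,\ X^-\subseteq V^-\},
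\end{align*}
which contains $A$ and has at most $2^r$ members.
We will show that every round adds a new member of $\mathcal{I}$ to $\mathcal{F}$.
This cannot happen $2^r$ times, so we get a contradiction.

Let $\mathcal{Y}$ be the family of all partners of members of $\mathcal{I}$.
Call a set $Z$ \textit{up-safe} if no superset of $Z$ belongs to $\mathcal{Y}$, and \textit{down-safe} if no subset of $Z$ belongs to $\mathcal{Y}$.
In both definitions, $Z$ itself is included.

\begin{clm}
\label{clm:safe}
If $|\mathcal{Z}_1|=K$, then $\mathcal{Z}_1$ contains an up-safe set.
If $|\mathcal{Z}_2|=K$, then $\mathcal{Z}_2$ contains a down-safe set.
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:safe}]
We have $|\mathcal{Y}|\le2^rd$.
By Lemma \ref{lem:distance}, every $Y\in\mathcal{Y}$ satisfies $|Y^+|\le r+\ell$ and $|Y^-|\le r+\ell$.
If $Z$ is not up-safe, then $Z^+\subseteq Y^+$ for some $Y\in\mathcal{Y}$.
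This leaves at most $2^rd\cdot2^{r+\ell}\le K-1$ possibilities for $Z^+$.
The members of $\mathcal{Z}_1$ have distinct upper parts, so the first statement follows.
If $Z$ is not down-safe, then $Z^-\subseteq Y^-$ for some $Y\in\mathcal{Y}$, and the same count applies.
\end{proof}

With a safe anchor, the greedy vectors give valid bounds on the way to $V$.

\begin{clm}
\label{clm:weights}
Let $X\in\mathcal{I}$ be a node of a tree with anchors $Z_1$ and $Z_2$.
\begin{itemize}
\item[\textup{(a)}] If $Z_1$ is up-safe and $V^+\cap Z_1^+\subseteq X^+$, then $V\setminus X\subseteq E_1$ and
\begin{align*}
\lambda_1(V\setminus X)\ge f(X)-f(X\cup V),\qquad\lambda_1(E_1)<f(X)+f(Z_1)+1.
\end{align*}
\item[\textup{(b)}] If $Z_2$ is down-safe and $V^-\cap Z_2^-\subseteq X^-$, then $X\setminus V\subseteq E_2$ and
\begin{align*}
\lambda_2(X\setminus V)\ge f(X\cup V)-f(V),\qquad\lambda_2(E_2)<f(X)+f(Z_2)+1.
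\end{align*}
\end{itemize}
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:weights}]
(a) The set $V\setminus X=V^+\setminus X^+$ is disjoint from $A$, $X$, and $Z_1$, so it lies in $E_1$.
Fix an ordering $\pi$ of $E_1$.
For $s\in V\setminus X$, let $T$ be the set of elements preceding $s$, and put
\begin{align*}
W=X\cup(V\cap T),\qquad Y=X\cup Z_1\cup T.
\end{align*}
We have $W+s\in\mathcal{I}$ and $Y\supseteq Z_1$.
Hence the pair $\{W+s,Y\}$ is not violating.
Its union is $Y+s$ and its intersection is $W$, so
\begin{align*}
f(W+s)-f(W)\ge f(Y+s)-f(Y)=y^\pi(s).
\end{align*}
Summing over $s\in V\setminus X$ gives $f(X\cup V)-f(X)\ge y^\pi(V\setminus X)$.
As this holds for every $\pi$, we obtain $f(X\cup V)-f(X)\ge x_1(V\setminus X)\ge-\lambda_1(V\setminus X)$.

The pair $\{X,Z_1\}$ is not violating either, and the evaluated value $f(X\cap Z_1)$ is nonnegative.
Thus $h_1(\emptyset)=f(X\cup Z_1)\le f(X)+f(Z_1)$.
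Lemma \ref{lem:greedy} now gives the bound on $\lambda_1(E_1)$.

(b) The set $X\setminus V=V^-\setminus X^-$ lies in $A\cap X$ and is disjoint from $Z_2^-$, so it lies in $E_2$.
Fix an ordering $\pi$ of $E_2$.
For $s\in X\setminus V$, let $T$ be the set of elements preceding $s$, and put
\begin{align*}
W=V\cup(X\setminus T),\qquad Y=(X\cap Z_2)\setminus T.
\end{align*}
We have $W-s\in\mathcal{I}$ and $Y\subseteq Z_2$.
Hence the pair $\{W-s,Y\}$ is not violating.
Its union is $W$ and its intersection is $Y-s$, so
\begin{align*}
f(W-s)-f(W)\ge f(Y-s)-f(Y)=y^\pi(s).
\end{align*}
Summing over $s\in X\setminus V$ and averaging over the orderings gives $f(V)-f(X\cup V)\ge-\lambda_2(X\setminus V)$.
Finally, the pair $\{X,Z_2\}$ is not violating and $f(X\cup Z_2)\ge0$.
Thus $h_2(\emptyset)\le f(X)+f(Z_2)$, and Lemma \ref{lem:greedy} gives the bound on $\lambda_2(E_2)$.
\end{proof}

The next claim explains the choice of children.

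\begin{clm}
\label{clm:quarter}
Let $\lambda\in\mathbb{R}_+^E$, and sort $E$ in nonincreasing order of $\lambda$.
If $L\subseteq E$ satisfies $\lambda(L)>\lambda(E)/4$, then for some $i\ge1$, at least $i$ of the first $\min\{4i,|E|\}$ elements belong to $L$.
\end{clm}
\begin{proof}[Proof of Claim \ref{clm:quarter}]
Otherwise, the $i$th element of $L$ comes after position $4i$, for each $1\le i\le|L|$.
Its weight is then at most a quarter of the total weight in positions $4i-3,\ldots,4i$.
Summing over $i$ gives $\lambda(L)\le\lambda(E)/4$.
\end{proof}

Now fix a round, and let $\mathcal{F}$ denote the family at its start.
Choose an inclusion-maximal $R_1\in\mathcal{R}_1$ subject to $R_1\subseteq V^+$, and an inclusion-maximal $R_2\in\mathcal{R}_2$ subject to $R_2\subseteq V^-$.
Let $I_1$ consist of one element of $V^+\setminus R_1$, or be empty if $R_1=V^+$.
Define $I_2$ in the same way from $V^-\setminus R_2$.
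By Claim \ref{clm:safe}, we can choose $Z_1\in\mathcal{Z}_1$ that is up-safe if $|\mathcal{Z}_1|=K$, and $Z_2\in\mathcal{Z}_2$ that is down-safe if $|\mathcal{Z}_2|=K$.
Put $J_1=V^+\cap Z_1^+$ and $J_2=V^-\cap Z_2^-$.
Then (\ref{eq:root}) defines a set $X_0\in\mathcal{I}$, and the round builds $\mathcal{T}(X_0,Z_1,Z_2)$.

Among the nodes of this tree that belong to $\mathcal{I}$, let $X$ be one farthest from $A$.
It remains to prove $X\notin\mathcal{F}$.
Suppose that $X\in\mathcal{F}$.
Since $f(X)\ge0$ and $f(V)\le-1$, at least one of the following holds:
\begin{align}
f(X)-f(X\cup V)&\ge(f(X)+1)/2>0,\label{eq:case1}\\
f(X\cup V)-f(V)&\ge(f(X)+1)/2>0.\label{eq:case2}
\end{align}

Assume (\ref{eq:case1}).
Then $X\cup V\ne X$, so $R_1\subseteq X^+\subsetneq V^+$.
Hence $I_1$ is nonempty, and $R_1\subsetneq X^+$.
By the maximality of $R_1$, we have $X^+\notin\mathcal{R}_1$.
The group of $X$ was therefore passed over in Step 1.
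This means that $|\mathcal{Z}_1|=K$ and $f(Z_1)\le f(X)$.
In particular, $Z_1$ is up-safe.
As $J_1\subseteq X^+$, Claim \ref{clm:weights}(a) applies and yields
\begin{align*}
\lambda_1(V\setminus X)\ge\frac{f(X)+1}{2}>\frac{2f(X)+1}{4}>\frac{\lambda_1(E_1)}{4}.
\end{align*}
By Claim \ref{clm:quarter}, for some $i\ge1$ there is a set $J\subseteq V\setminus X$ consisting of $i$ of the first $\min\{4i,|E_1|\}$ elements of $E_1$.
The set $X\cup J$ belongs to $\mathcal{I}$, and so $i\le r-|X\sd A|$.
Thus $X\cup J$ is a child of $X$, contrary to the choice of $X$.

Assume (\ref{eq:case2}).
Then $X\cup V\ne V$, so $R_2\subseteq X^-\subsetneq V^-$.
As before, this gives $R_2\subsetneq X^-$ and $X^-\notin\mathcal{R}_2$.
Hence $|\mathcal{Z}_2|=K$, the anchor $Z_2$ is down-safe, and $f(Z_2)\le f(X)$.
Claim \ref{clm:weights}(b) gives $\lambda_2(X\setminus V)>\lambda_2(E_2)/4$.
By Claim \ref{clm:quarter}, the node $X$ has a child $X\setminus J\in\mathcal{I}$ with $\emptyset\ne J\subseteq X\setminus V$.
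This again contradicts the choice of $X$.
\end{proof}

\subsection{Solving the linear program}

\begin{thm}
\label{thm:lp}
Let $f$ be as in Theorem \ref{thm:main}, with $f(\emptyset)=0$.
For $w\in\mathbb{Q}^S$, the program $(\mathrm{P})$ can be solved in time polynomial in $n$, $d$, $\log B$, and the encoding length of $w$.
\end{thm}
\begin{proof}
The polyhedron $P(f)$ is nonempty and pointed, and its recession cone is the nonpositive orthant.
If $w(s)<0$ for some $s$, then (P) is unbounded in the direction $-\chi_{\{s\}}$.
Assume $w\ge0$.
The vertices of $P(f)$ have encoding length polynomial in $n$ and $\log B$.
We can therefore choose $\epsilon>0$ of polynomial encoding length so that $w'=w+\epsilon(1,2,\ldots,n)$ has distinct entries and every $w'$-optimal vertex is $w$-optimal.
Since $w'$ is positive, its optimal face is the convex hull of such vertices.
Replacing $w$ by $w'$, we may assume $w(s_1)>\cdots>w(s_n)>0$.

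For a rational number $\alpha$, consider the system $x\in P(f)$, $w^\top x\ge\alpha$.
We apply Lemma \ref{lem:accept} with the following procedure.
Given $x$, return the last inequality if it is violated.
Otherwise, let $N$ be the least common denominator of the entries of $x$, and put
\begin{align*}
g(T)=N\,(f(T)-x(T)).
\end{align*}
This function is integer-valued and has violation degree at most $d$.
Apply Theorem \ref{thm:search} to $g$ with $r=4\ell$ and $A=U_i$, for $i=0,\ldots,n$.
If some call finds $T$ with $g(T)<0$, return $x(T)\le f(T)$.
If none does, accept $x$.
Since $2^r\le(2d)^4$, the procedure runs in polynomial time.

An accepted point is feasible for $(\mathrm{P}')$ and has value at least $\alpha$.
As $(\mathrm{P}')$ has optimal value $v(w)$, such a point shows that $\alpha\le v(w)$.
An infeasible subsystem shows that $\alpha>v(w)$.
Thus we can compare $v(w)$ with any rational number.
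The number $v(w)$ has polynomial encoding length, so binary search followed by continued fraction rounding determines it exactly.
A last call with $\alpha=v(w)$ returns an optimal solution of $(\mathrm{P}')$.
By Lemma \ref{lem:restricted}, this is an optimal solution of (P).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Subtracting a constant and doubling $B$, we may assume $f(\emptyset)=0$.
For an integer $0\le c\le B$, define $f_c(\emptyset)=0$ and $f_c(X)=f(X)+c$ for $X\ne\emptyset$.
The function $f_c-f$ is submodular, so $f_c$ has violation degree at most $d$.
By Theorems \ref{thm:lp} and \ref{thm:gls}(b), we can decide in polynomial time whether $0\in P(f_c)$.
This holds if and only if $\min f\ge-c$.
Binary search on $c$ therefore gives the minimum value of $f$.
The same computation applies to every interval.
We obtain a minimizer by fixing the elements one at a time, each time keeping an interval on which the minimum value is unchanged.
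\end{proof}

\section{Applications}
\label{sec:application}
We give two applications.
The first determines which subgraph-closed conditions on the violation graph make minimization tractable.
The second allows an unlimited number of violations at a given list of sets.
In this section, functions are integer-valued and $B$ is a given bound on their absolute values.

\subsection{A complexity dichotomy for violation graphs}
\label{sec:dichotomy}
Call a nonempty family $\mathcal{G}$ of graphs on the vertex set $2^S$ \textit{subgraph-closed} if it is closed under deleting edges and under isomorphism.
A function is \textit{$\mathcal{G}$-submodular} if its violation graph belongs to $\mathcal{G}$.
For example, the 2/3-submodular functions correspond to matchings, and the 1/3-submodular functions to triangle-free graphs.
Let $d(\mathcal{G})$ be the largest degree that occurs in a member of $\mathcal{G}$.

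\begin{thm}
\label{thm:dichotomy}
Let $\mathcal{G}$ be subgraph-closed.
Given $d(\mathcal{G})$, a $\mathcal{G}$-submodular function can be minimized in time polynomial in $n$, $d(\mathcal{G})$, and $\log B$.
Every randomized algorithm for this problem with success probability at least $2/3$ needs more than $d(\mathcal{G})/3-1$ evaluations, even if $B=n^2$.

Consequently, if $\mathcal{G}_n$ is subgraph-closed for each $n$, then $\mathcal{G}_n$-submodular functions can be minimized in time polynomial in $n$ and $\log B$ if and only if $d(\mathcal{G}_n)$ is bounded by a polynomial in $n$.
\end{thm}
\begin{proof}
The upper bound is Theorem \ref{thm:main} with $d=\max\{d(\mathcal{G}),1\}$.
For the lower bound, we may assume $d(\mathcal{G})\ge1$.
The family $\mathcal{G}$ contains every graph consisting of isolated vertices and a star with at most $d(\mathcal{G})$ edges.
Hence the functions of Theorem \ref{thm:lower} with $d=d(\mathcal{G})$ are $\mathcal{G}$-submodular.
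For the last statement, a polynomial bound on $d(\mathcal{G}_n)$ can be used as $d$ in Theorem \ref{thm:main}.
\end{proof}

Mizutani \cite{mizutani2024} proved that, for fixed $p$ and $q\ge3$, the minimization of $p/q$-submodular functions is polynomial if $p>\binom{q-1}{2}$ and exponential otherwise.
The algorithm there takes $n^{O(q)}$ time, apart from the dependence on $\log B$.
We can now let $p$ and $q$ vary with $n$.

\begin{cor}
Let $2\le q\le2^n$ and $1\le p\le\binom q2$, and put $t=\binom q2-p$.
If $t\le q-2$, then $p/q$-submodular functions can be minimized in time polynomial in $n$, $t$, and $\log B$, and more than $t/3-1$ evaluations are necessary.
If $t\ge q-1$, then $\Omega(2^n)$ evaluations are necessary.
\end{cor}
\begin{proof}
Let $\mathcal{G}$ consist of the graphs in which any $q$ vertices span at most $t$ edges.
It is subgraph-closed, and it defines the $p/q$-submodular functions.
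Suppose that $t\le q-2$.
A vertex and $t+1$ of its neighbors would extend to $q$ vertices spanning more than $t$ edges, while a star with $t$ edges is allowed.
Hence $d(\mathcal{G})=t$.
If $t\ge q-1$, then every star is allowed, so $d(\mathcal{G})=2^n-1$.
Apply Theorem \ref{thm:dichotomy}.
\end{proof}

\subsection{Functions with exceptional sets}
\label{sec:exception}
An \textit{intersecting submodular} function need not satisfy (\ref{eq:sub}) when $X\cap Y=\emptyset$.
A \textit{crossing submodular} function is also exempt when $X\cup Y=S$.
Their violation degree can be exponential, but all violations involve $\emptyset$ or $S$.
The usual reduction to intervals combines this kind of relaxation with ours.

\begin{thm}
Let $\mathcal{E}\subseteq2^S$ be an explicitly given nonempty family, and let $d$ be a given positive integer.
Suppose that every $X\notin\mathcal{E}$ has at most $d$ partners $Y$ such that none of $Y$, $X\cup Y$, and $X\cap Y$ belongs to $\mathcal{E}$.
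Then $f$ can be minimized in time polynomial in $n$, $d$, $|\mathcal{E}|$, and $\log B$.
\end{thm}
\begin{proof}
Fix an ordering $s_1,\ldots,s_n$ of $S$, and put $U_i=\{s_1,\ldots,s_i\}$.
For $T\in\mathcal{E}$ and $1\le i\le n$, consider the interval of all sets that agree with $T$ on $U_{i-1}$ and disagree with $T$ on $s_i$.
Keep those of these $n|\mathcal{E}|$ intervals that contain no member of $\mathcal{E}$.
They cover $2^S\setminus\mathcal{E}$: for $X\notin\mathcal{E}$, take $T\in\mathcal{E}$ that agrees with $X$ on the longest prefix, and let $s_i$ be the first element on which they disagree.
On each kept interval, $f$ has violation degree at most $d$.
Minimize $f$ on each of them by Theorem \ref{thm:main}, and compare the results with the values on $\mathcal{E}$.
\end{proof}

Taking $\mathcal{E}=\{\emptyset,S\}$ gives a common generalization of Theorem \ref{thm:main} and of the polynomial solvability of intersecting and crossing submodular function minimization.

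\section{A lower bound}
\label{sec:lower}
The exponential lower bound for $p/q$-submodular functions in \cite{mizutani2024} lowers the value of one hidden set in the zero function.
We hide the set in an interval of about $d$ sets, and add a cut function that prevents violations outside this interval.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $m=\lfloor\log_2d\rfloor$, and fix $R\subseteq S$ with $|R|=m$.
Consider the digraph with an arc from every element of $S\setminus R$ to every element of $R$.
Its cut function is
\begin{align*}
h(X)=|X\setminus R|\cdot|R\setminus X|.
\end{align*}
The number $\delta_h(X,Y)$ counts the arcs between $X\setminus Y$ and $Y\setminus X$ in either direction.
The function $h$ is nonnegative and vanishes on the subsets of $R$.
For $T\subseteq R$, let $f_T(T)=-1$, and let $f_T(X)=h(X)$ for $X\ne T$.
Then $T$ is the unique minimizer of $f_T$, and the absolute values of $f_T$ are at most $n^2$.

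If $T\notin\{X,Y\}$, then $\delta_{f_T}(X,Y)\ge\delta_h(X,Y)\ge0$.
Thus every violating pair contains $T$.
Suppose that $Y$ is incomparable with $T$ and $Y\not\subseteq R$.
There is an arc from $Y\setminus R$ to $T\setminus Y$, so $\delta_{f_T}(T,Y)=\delta_h(T,Y)-1\ge0$.
Hence all partners of $T$ are subsets of $R$, and there are at most $2^m-1<d$ of them.

Consider an algorithm that makes at most $t$ evaluations.
Fix its random choices, and run it with the answers of $h$.
Unless $T$ is one of the at most $t$ sets queried in this run, the run on $f_T$ is the same and has the same output.
The algorithm is therefore correct for at most $t+1$ of the $2^m$ choices of $T$.
Averaging over the random choices, success probability $2/3$ requires $t+1\ge\frac23\cdot2^m>d/3$.
\end{proof}

\end{document}
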